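\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{The exact size of the defect of gKdV solitons in a slowly varying medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the solution of $u_t+(u_{xx}-\la u+a(\ve x)u^m)_x=0$, $m=2,3,4$, which is a pure soliton as $t\to-\infty$. For $0<\la<1$, except at a critical value $\tl$, Mu\~noz showed that the defect left by the interaction has $H^1$ norm between $\ve^{1+\delta}$ and $\ve^{1/2}$. We prove that this norm is asymptotic to $\sqrt{D\ve}$, with an explicit $D>0$, for every $0<\la<1$, and we identify the profile of the tail. At $\la=\tl$ the soliton crosses the medium and leaves with speed of order $\ve^{1/2}$. For $\la=0$ we obtain the same law and scattering when $m=4$. When $\la=0$ and $m=3$, the interaction is inelastic but the law fails.
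\end{abstract}
\maketitle

\section{Introduction and Main Results}

This paper concerns the generalized Korteweg--de Vries equation with a slowly varying coefficient
\be\label{aKdV}
u_t+(u_{xx}-\la u+a(\ve x)u^m)_x=0\quad\hbox{in }\R_t\times\R_x,\qquad m=2,3,4,\quad 0\le\la<1.
\ee
When $a\equiv1$, it has the \emph{solitons} $Q_c(x-(c-\la)t)$, $c>0$, where
$$
Q_c(y):=c^{\frac1{m-1}}Q(\sqrt c\,y),\qquad Q''-Q+Q^m=0,\quad Q>0\hbox{ even},\quad Q\in H^1(\R).
$$
With $a_\ve(x):=a(\ve x)$, the \emph{mass} and the \emph{energy} are
$$
M[u]:=\frac12\int_\R u^2,\qquad E_a[u]:=\frac12\int_\R u_x^2+\frac\la2\int_\R u^2-\frac1{m+1}\int_\R a_\ve u^{m+1}.
$$
The flow of \eqref{aKdV} preserves the energy but not the mass.

\subsection{Statement of the problem, historical review}
A soliton which enters a slowly varying medium adapts its scaling so as to keep its energy. It cannot keep its integral $\int u$ at the same time. Kaup and Newell \cite{KN} and Karpman and Maslov \cite{KM} found, by formal perturbation theory for related integrable models, that the difference is deposited in a \emph{shelf} behind the soliton, of height $\ve$ and length $\ve^{-1}$. Our purpose is to justify this picture for \eqref{aKdV} and to compute its effect as $t\to+\infty$.

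\subsection{Setting and hypotheses}
We keep the hypotheses of \cite{Mu1}. The function $a$ is of class $C^3$ and, for some $K,\ga>0$,
\be\label{ahyp}
\begin{cases}
1<a<2,\quad a'>0,\quad |(a^{1/m})'''|\le K(a^{1/m})'\quad\hbox{on }\R,\\
a(r)-1\le Ke^{\ga r}\ \hbox{ for } r\le0,\qquad 2-a(r)\le Ke^{-\ga r}\ \hbox{ for } r\ge0.
\end{cases}
\ee
By \cite[Theorem 3.1]{Mu1}, for small $\ve$ there is a solution $u\in C(\R,H^2(\R))$ of \eqref{aKdV} such that
\be\label{in}
\|u(t)-Q(\cdot-(1-\la)t)\|_{H^2}\le K_\ve e^{\ga\ve t}\quad\hbox{for }t\le0,
\ee
with $\ga>0$ independent of $\ve$. It is unique if $\la>0$ or $m=3$. \emph{Throughout, $u$ denotes any solution satisfying \eqref{in}.} Put
$$
\theta:=\frac1{m-1}-\frac14,\qquad \la_0:=\frac{5-m}{m+3},\qquad \ka(r):=a(r)^{-\frac1{m-1}},\qquad b(r):=\frac{a'(r)}{a(r)}.
$$
Then $E_a[u]=(\la-\la_0)M[Q]$. Let $\tl\in(\la_0,1)$ be the unique solution of
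\be\label{tl}
(1-\la_0)\tl^{2\theta+1}=2^{\frac2{m-1}}(\tl-\la_0).
\ee

At leading order, the scaling and the position of the soliton are $C(\ve t)$ and $\ve^{-1}P(\ve t)$, where
\be\label{CP}
\begin{cases}
C'=b(P)f(C),\quad P'=C-\la,\qquad f(c):=\frac{4c}{5-m}(\la_0c-\la),\\
C(\tau)\to1,\quad P(\tau)-(1-\la)\tau\to0\quad\hbox{as }\tau\to-\infty
\end{cases}
\ee
(see Lemma \ref{ODE}). We write $c_\infty:=C(+\infty)$, and $\ka^+:=2^{-1/(m-1)}$ if $\la\le\tl$, $\ka^+:=1$ if $\la>\tl$. The height of the shelf is given by
\be\label{h}
h(c,r):=b(r)\ka(r)\sigma(c),\qquad \sigma(c):=\frac{3\la_0c-\la}{(5-m)c}\int_\R Q_c.
\ee
Finally, the \emph{shelf profile} $H$ and the \emph{defect constant} $D=D(\la)$ are defined by
\be\label{D}
H(P(\tau)+\la\tau):=h(C(\tau),P(\tau)),\qquad D:=\int_\R H^2=\int_\R C\,h(C,P)^2\,d\tau\in(0,+\infty).
\ee
For example, if $\la=0$ then $H=-\big(a^{-3/(m+3)}\big)'\int_\R Q$.

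\subsection{Previous analytic results}
Mu\~noz proved in \cite{Mu1}, for $0<\la\le\la_0$, that for large times $u$ is a soliton $\ka^+Q_{c^+}$ plus a \emph{defect} $w^+$. The defect is $O(\ve^{1/2})$ in $H^1$ and does not tend to zero. The upper bound also holds for $m=3$, $\la=0$. In \cite{Mu2} he extended these results to all $\la\in(0,1)\setminus\{\tl\}$. The soliton is \emph{refracted} for $\la<\tl$ and \emph{reflected} for $\la>\tl$. To our knowledge, the best bounds on the defect in this range are those of \cite{Mu3}: for any $\delta>0$,
\be\label{gap}
K^{-1}\ve^{1+\delta}\le\liminf_{t\to+\infty}\|w^+(t)\|_{H^1}\le\limsup_{t\to+\infty}\|w^+(t)\|_{H^1}\le K\ve^{1/2}.
\ee
These papers leave open the gap in \eqref{gap}, the dynamics at $\la=\tl$, long time stability for $\la=0$ and $m=2,4$, and inelasticity for $\la=0$.

For KdV with a slowly varying linear potential, upper bounds on long finite time intervals are due to Dejak and Sigal \cite{DS} and to Holmer \cite{Ho}. Westdorp and Hupkes \cite{WH} used the weighted spaces of Pego and Weinstein \cite{PW} to follow a forced KdV soliton through a large change of amplitude. For gray solitons in a slowly varying field, Holmer and Malik \cite{HM} identified the emitted waves as a weak macroscopic limit.

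\subsection{Main Results}
We write $H^k_\al$ for the space with norm $\|e^{\al y}v\|_{H^k}$, and $L^2_\al:=H^0_\al$. The first result closes the gap in \eqref{gap}.

\begin{thm}[Exact size of the defect]\label{T1}
Suppose $m=2,3,4$ and $0<\la<1$, or $m=4$ and $\la=0$. There exist $K,\al,\ve_0>0$ such that for $0<\ve<\ve_0$ there are $c^+>0$ and $x^+\in\R$ for which
$$
w^+(t):=u(t)-\ka^+Q_{c^+}(\cdot-(c^+-\la)t-x^+)
$$
has the following properties.
\begin{enumerate}
\item \emph{Asymptotic stability.} $\|w^+(t,\cdot+(c^+-\la)t)\|_{H^1_\al}\to0$ as $t\to+\infty$.
\item \emph{Size of the defect.}
\be\label{size}
\limsup_{t\to+\infty}\Big(\big|\,\|w^+(t)\|_{L^2}^2-D\ve\big|+\|w^+_x(t)\|_{L^2}^2\Big)\le K\ve^{5/3}.
\ee
\item \emph{Final scaling.} If $\la\ne\tl$, then
\be\label{cplus}
c^+=c_\infty+\frac{\la D}{4\theta(\ka^+)^2c_\infty^{2\theta-1}(c_\infty-\la)M[Q]}\,\ve+O(\ve^2).
\ee
\end{enumerate}
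\end{thm}

The value $\la=\tl$ is included above. The next theorem describes a whole neighborhood of it.

\begin{thm}[The threshold between refraction and reflection]\label{T2}
Let $m=2,3,4$, $\mu_0>0$, and $\la=\tl+\mu\ve$ with $|\mu|\le\mu_0$. Define
$$
\mu_*:=\frac{\tl^2D(\tl)}{4\theta(1-\tl)M[Q]}>0.
$$
There exist $K,\ve_0>0$ such that the following holds for $0<\ve<\ve_0$.
\begin{enumerate}
\item \emph{Refraction.} If $\mu\le\mu_*-K\ve$, then parts (1) and (2) of Theorem \ref{T1} hold with $\ka^+=2^{-1/(m-1)}$ and $D=D(\tl)$. Moreover $c^+>\la$, and
\be\label{speed}
(c^+-\la)^2=\frac{2\tl(1-\tl)(1-\la_0)}{\tl-\la_0}(\mu_*-\mu)\,\ve+O(\ve^{3/2}).
\ee
\item \emph{Reflection.} If $\mu\ge\mu_*+K\ve$, then part (1) of Theorem \ref{T1} holds with $\ka^+=1$ and $c^+\le\la-K^{-1}$.
\end{enumerate}
\end{thm}

\begin{rem}
Thus the transition takes place at $\la=\tl+\mu_*\ve+O(\ve^2)$. At $\la=\tl$ the system \eqref{CP} predicts a final speed equal to zero, whereas the true final speed is of order $\ve^{1/2}$. The reason is that the energy of a soliton is maximal at zero speed, so giving energy to the shelf accelerates it.
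\end{rem}

The shelf is formed in the same way for all values of the parameters.

\begin{thm}[Profile of the tail]\label{T3}
Let $m=2,3,4$ and $0\le\la<1$. For small $\ve$ there are $C^1$ functions $c,\rho$ on $(-\infty,\ve^{-3}]$ such that $w(t):=u(t)-\ka(\ve\rho(t))Q_{c(t)}(\cdot-\rho(t))$ satisfies $\|w(t)\|_{H^1}\le K\ve^{1/2}$, and
$$
\lim_{\ve\to0}\ \sup_{t\le\ve^{-3/2}}\ \ve^{-1/2}\big\|w(t,x)-\ve H(\ve(x+\la t))\mathbf 1_{\{x<\rho(t)\}}\big\|_{L^2_x}=0.
$$
\end{thm}

If $\la=0$, the shelf is not transported away from the inhomogeneity, and its later evolution depends on $m$.

\begin{thm}[The case $\la=0$]\label{T4}
Let $\la=0$ and let $\ve$ be small.
\begin{enumerate}
\item \emph{Scattering.} If $m=4$, then $e^{t\partial_x^3}w^+(t)$ converges in $H^1(\R)$ as $t\to+\infty$.
\item \emph{Inelasticity and loss of mass.} If $m=3$, then part (1) of Theorem \ref{T1} holds, and for some $\eta>0$ independent of $\ve$,
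$$
\eta\ve^3\le\liminf_{t\to+\infty}\|w^+(t)\|_{H^1}^2\le\limsup_{t\to+\infty}\|w^+(t)\|_{H^1}^2\le(D-\eta)\ve.
$$
\end{enumerate}
\end{thm}

\begin{rem}
Part (2) shows that \eqref{size} is false for $(m,\la)=(3,0)$. Two questions about $\la=0$ are not settled here. For $m=3$ we do not determine the order of the final defect within the above bounds. For $m=2$ we have no control beyond the time $\ve^{-3}$.
\end{rem}

\subsection{Sketch of proof}
The first order correction to the soliton, introduced in \cite{Mu1}, tends to a nonzero constant at $-\infty$. Cutting it off produces the error $\ve^{1/2}$ in that paper. We do not cut it off. We work instead in the spaces $H^1_\al$ of \cite{PW}, to which it belongs, and obtain an expansion near the soliton with an error $O(\ve^2)$, uniformly in time. This step does not depend on the sign or the size of the speed $c-\la$.

The remainder $w$ then solves \eqref{aKdV} with a localized source whose leading term is explicit. So we can compute the rates at which $w$ receives mass and energy, and the theorems follow by integration in time. For $m=4$ and $\la=0$ we also adapt the vector field method of Hayashi and Naumkin \cite{HN}.

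Section \ref{S2} collects the tools. Section \ref{S3} proves the expansion near the soliton, and Section \ref{S4} the balance laws. Section \ref{S5} proves the main theorems for $\la>0$, together with Theorem \ref{T3}. Section \ref{S6} treats $\la=0$.

\section{Preliminaries}\label{S2}

\subsection{Notation}
We denote the $L^2$ norm by $\|\cdot\|$, and $\langle v_1,v_2\rangle:=\int v_1v_2$. The constants $K,\ga>0$ and those implicit in $\lesssim$ and $O(\cdot)$ do not depend on $\ve$, while $K_\ve$ may. We write $a_\ve':=\partial_xa_\ve$.

Either $\la\in[0,1)$ is fixed, or $\la=\tl+\mu\ve$ with $|\mu|\le\mu_0$. In the second case $D$ and the objects of Lemma \ref{ODE} are those associated with $\tl$, and all constants are uniform in $\mu$.

Hypothesis \eqref{ahyp} implies
\be\label{abd}
|a''|+|a'''|\lesssim a',\qquad a'(r+r')\le e^{K|r'|}a'(r),\qquad a'(r)\lesssim e^{-\ga|r|}.
\ee
Indeed, $q:=(a^{1/m})''/(a^{1/m})'$ satisfies $q'\le K-q^2$ on $\R$. Since $q$ does not blow up in either direction, $q^2\le K$. This gives the first two bounds. The third follows from $a'(r)\lesssim a(r+1)-a(r)$.

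\subsection{The dynamical parameters}
A soliton $\ka(r)Q_c$ in the constant medium $a(r)=e^\ell$ has energy $M[Q]\,e(c,\ell)$, where
\be\label{e}
e(c,\ell):=e^{-\frac{2\ell}{m-1}}c^{2\theta}(\la-\la_0c),\qquad \partial_ce=2\theta e^{-\frac{2\ell}{m-1}}c^{2\theta-1}(\la-c).
\ee
Here we used $(2\theta+1)\la_0=2\theta$. In the variables $ds=b(P)\,d\tau$ and $\bar\ell=\log a(P)$, the system \eqref{CP} becomes
\be\label{bar}
\bar c'=f(\bar c),\qquad \bar\ell'=\bar c-\la,\qquad (\bar c,\bar\ell)(0)=(1,0).
\ee
Define $B$ by $B(\log a(r))=b(r)$, and $B=0$ outside $(0,\log2)$. By \eqref{abd}, $B$ is Lipschitz on $\R$.

\begin{lem}[Reduced dynamics, cf. \cite{Mu1,Mu2}]\label{ODE}
We have $e(\bar c,\bar\ell)\equiv\la-\la_0$, and there is a first $s_*>0$ such that $\bar\ell(s_*)\in\{0,\log2\}$.
\begin{enumerate}
\item If $\la<\tl$, then $\bar\ell'>0$ on $[0,s_*]$ and $\bar\ell(s_*)=\log2$.
\item If $\la>\tl$, then $\bar\ell''<0$, $\max\bar\ell<\log2$, $\bar\ell(s_*)=0$ and $\bar c(s_*)<\la$.
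\item If $\la=\tl$, then $\bar\ell''<0$, $\bar\ell(s_*)=\log2$ and $\bar c(s_*)=\la$. The function $\bar\ell$ has one positive zero $s_{**}$, and $\bar c(s_{**})<\la$.
\end{enumerate}
Problem \eqref{CP} has a unique solution, $c_\infty=\bar c(s_*)$, and $D=\overline W(s_*)\in(0,+\infty)$, where
$$
\overline W(s):=\int_0^s\bar c\,\sigma(\bar c)^2e^{-\frac{2\bar\ell}{m-1}}B(\bar\ell)\,ds'.
$$
\end{lem}

\begin{proof}
The conservation of $e$ follows from \eqref{e}. If $\la\le\la_0$, then $\bar c\ge1$, and the conservation law bounds $\bar c$ as long as $\bar\ell$ is bounded. This gives (1) in that range. If $\la>\la_0$, then $\bar c$ decreases from $1$ to $0$. So $\bar\ell''<0$, $\bar\ell\to-\infty$, and the maximum of $\bar\ell$ is reached when $\bar c=\la$. It equals
$$
\frac{m-1}2\log\frac{(1-\la_0)\la^{2\theta+1}}{\la-\la_0},
$$
which decreases from $+\infty$ to $0$ on $(\la_0,1)$ and is $\log2$ at $\tl$. This proves (1)--(3).

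The curve $(\bar c,a^{-1}(e^{\bar\ell}))$, $0<s<s_*$, is a complete orbit of the system in \eqref{CP}, and the only one issuing from $(1,-\infty)$. On it $|C-1|\lesssim e^{\ga P}$ near $\tau=-\infty$. So $P-(1-\la)\tau$ has a limit, and exactly one time translation makes it zero. The formula for $D$ is a change of variables. Finally, $\bar c$ is either strictly monotone or equal to $1$ with $\la=\la_0$. Hence $\sigma(\bar c)\not\equiv0$ and $D>0$.
\end{proof}

We fix $\bar s$ slightly larger than $s_*$ (than $s_{**}$ in case (3)), so that $\bar\ell(\bar s)\notin[0,\log2]$. We also fix an interval $I=[c_1,c_2]\subset(0,+\infty)$ containing $\bar c([0,\bar s])$ in its interior, and set $\al:=\sqrt{c_1}/5$.

\subsection{Smoothing estimates}
Let $v\in C_tH^2$ solve $v_t+(v_{xx}-\la v+a_\ve v^m)_x=g$, and let $\phi(t,x)$ be bounded together with the derivatives that appear below. Kato's identity \cite{Ka} reads
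\be\label{Kato}
\frac d{dt}\int\phi v^2=-3\int\phi_xv_x^2+\int(\phi_t-\la\phi_x+\phi_{xxx})v^2+\frac2{m+1}\int(ma_\ve\phi_x-a_\ve'\phi)v^{m+1}+2\int\phi gv.
\ee
This identity and the similar ones below are justified by mollification in $x$.

Conjugation by $e^{\al y}$ turns $\partial_y^3$ into a Fourier multiplier whose symbol has real part $3\al\xi^2-\al^3$. So the energy estimate for the heat equation applies. If $v_t+v_{yyy}=G$ and $k\ge0$, a cutoff in time gives
\be\label{par}
\|v\|_{C([t-1,t];H^{k+1}_\al)}+\|v\|_{L^2(t-1,t;H^{k+2}_\al)}\lesssim\|v\|_{L^2(t-2,t;H^k_\al)}+\|G\|_{L^2(t-2,t;H^k_\al)}.
\ee

\subsection{Spectral properties of the linearized operator}
Let
$$
\cL_c:=-\partial_y^2+c-mQ_c^{m-1},\qquad \cA_c:=\partial_y\cL_c,\qquad \Lambda Q_c:=\partial_cQ_c,\qquad \Theta_c(y):=\int_{-\infty}^y\Lambda Q_c.
$$
Recall that $\ker\cL_c=\R Q_c'$, that $\cL_c\Lambda Q_c=-Q_c$, and that
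\be\label{ids}
\int Q_c^2=c^{2\theta}\!\int Q^2,\qquad \int Q_c^{m+1}=\frac{2(m+1)c}{m+3}\int Q_c^2,\qquad \int\Lambda Q_c=\frac{3-m}{2(m-1)c}\int Q_c.
\ee
We have $\langle Q_c',Q_c\rangle=0$ and $\langle\Lambda Q_c,Q_c\rangle=-\langle Q_c',\Theta_c\rangle=\theta c^{-1}\int Q_c^2>0$. Hence there is a projection $\Pi_c$ of $L^2_\al$ onto the span of $Q_c',\Lambda Q_c$ with kernel $\{v:\langle v,Q_c\rangle=\langle v,\Theta_c\rangle=0\}$. It commutes with $\cA_c$.

\begin{lem}[Decay in weighted spaces]\label{PW}
There exist $K,\beta>0$ such that for all $c\in I$ and $t>0$,
$$
\|e^{t(\cA_c-\Pi_c)}v\|_{H^1_\al}\le Kt^{-1/2}e^{-2\beta t}\|v\|_{L^2_\al}.
$$
\end{lem}

This follows from \cite{PW} and the linear Liouville theorem of \cite{Ma,MM}; see Appendix \ref{App}.

\subsection{The first order correction}
Let $S_c:=\frac{c-\la}{m-1}Q_c-(yQ_c^m)'$. By \eqref{ids},
$$
\frac{\langle S_c,Q_c\rangle}{\langle\Lambda Q_c,Q_c\rangle}=\frac c\theta\Big(\frac{c-\la}{m-1}-\frac{2c}{m+3}\Big)=f(c).
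$$
Therefore $\Pi_cS_c=f(c)\Lambda Q_c-f_2(c)Q_c'$ for some smooth function $f_2$. Fix a smooth function $\chi$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,+\infty)$.

\begin{lem}[Correction term, cf. {\cite[Section 4]{Mu1}}]\label{LA}
For $c\in I$ there is a function $A_c$ such that $\cA_cA_c=-(1-\Pi_c)S_c$, $\Pi_cA_c=0$, and
$$
|\partial_y^k\partial_c^j(A_c-\sigma(c)\chi)|\le K_ke^{-4\al|y|},\qquad j=0,1,\quad k\ge0.
$$
\end{lem}

\begin{proof}
Let $U(y):=\int_y^\infty(1-\Pi_c)S_c$. By \eqref{ids},
$$
U(-\infty)=\frac{c-\la}{m-1}\int Q_c-f(c)\int\Lambda Q_c=c\,\sigma(c).
$$
Also $\langle U,Q_c'\rangle=\langle(1-\Pi_c)S_c,Q_c\rangle=0$. So $U-\sigma(c)\cL_c\chi$ decays exponentially and is orthogonal to $Q_c'$. Inverting $\cL_c$, we get a solution of $\cL_cA_c=U$ with the stated bounds, since $4\al<\sqrt c$. We add a multiple of $Q_c'$ to achieve $\langle A_c,\Theta_c\rangle=0$. Finally $\langle A_c,Q_c\rangle=-\langle U,\Lambda Q_c\rangle=\langle U',\Theta_c\rangle=0$.
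\end{proof}

\section{Description of the solution near the soliton}\label{S3}

\subsection{Modulation}

\begin{lem}[Decay on the right]\label{right}
The function $v(t,y):=u(t,y+(1-\la)t)-Q(y)$ belongs to $C(\R,H^1_\al)$, and $\|v(t)\|_{H^1_\al}\le K_\ve e^{\ga\ve t}$ for $t\le0$.
\end{lem}

\begin{proof}
Fix $T\in\R$ and let $t\le T$; in this proof $K_\ve$ may depend on $T$. In the variable $x$, the function $v$ solves \eqref{aKdV} with the source $g_0=-\partial_x[a_\ve((Q+v)^m-v^m)-Q^m]$. By \eqref{ahyp} and \eqref{in}, $\|e^{2\al y}g_0\|\le K_\ve e^{\ga\ve t}$.

Apply \eqref{Kato} with $\phi_n(y)=(e^{-2\al y}+1/n)^{-1}$. Since $0<\phi_n'\le2\al\phi_n$ and $|\phi_n'''|\le4\al^2\phi_n'\le\phi_n'$,
$$
\frac d{dt}\int\phi_nv^2+3\int\phi_n'v_y^2\le K_\ve e^{\ga\ve t}\int\phi_nv^2+K_\ve e^{2\ga\ve t}.
$$
As $\phi_n$ is bounded, $\int\phi_nv^2\to0$ when $t\to-\infty$. Gronwall's lemma and the limit $n\to\infty$ give
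$$
\|v(t)\|_{L^2_\al}^2+\int_{-\infty}^t\|v_y\|_{L^2_\al}^2\le K_\ve e^{2\ga\ve t}.
$$
We conclude by \eqref{par} with $k=0$ and $G=v_y-(a_\ve v^m)_y+g_0$.
\end{proof}

We now decompose
\be\label{dec}
u(t,x)=R(t,y)+z(t,y),\quad y:=x-\rho(t),\quad r:=\ve\rho(t),\quad R:=\ka(r)Q_{c(t)}(y),\quad \Pi_{c}z=0,
\ee
and write $w(t,x):=z(t,x-\rho(t))$. Up to the factor $\ka(r)$ and signs, the Jacobian of the two orthogonality conditions with respect to $(c,\rho)$ is the matrix of pairings of $\Lambda Q_c,Q_c'$ with $Q_c,\Theta_c$, plus $O(\ve+\|z\|_{H^1_\al})$. By the implicit function theorem and Lemma \ref{right}, \eqref{dec} holds for very negative $t$, with $c,\rho$ of class $C^1$ and
\be\label{early}
|c-1|+|\rho-(1-\la)t|+\|z\|_{H^2}+\|z\|_{H^1_\al}\le K_\ve e^{\ga\ve t}.
\ee
Let $\delta>0$ be a small constant, fixed below, and let $\ve\ll\delta$. Let $(-\infty,T^*)$ be the maximal interval on which the decomposition can be continued with
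\be\label{boot}
c(t)\in I,\qquad \|z(t)\|_{H^1}+\|z(t)\|_{H^1_\al}\le\delta.
\ee
From now on $t<T^*$. We abbreviate $b=b(r)$, $\ka=\ka(r)$, $h=h(c,r)$, and set
$$
\om(t):=a'(r(t)),\qquad \nu:=\dot\rho-c+\la,\qquad p_1:=\dot c-\ve bf(c),\qquad p_2:=\nu-\ve bf_2(c).
$$
Using $R_{yy}+a(r)R^m=cR$, $\ka'=-b\ka/(m-1)$ and $a'(r)\ka^m=b\ka$, we find
\be\label{eqw}
w_t+(w_{xx}-\la w+a_\ve w^m)_x=g,
\ee
where
\begin{align}
g&=\ve b\ka(1-\Pi_c)S_c+\ka(p_2Q_c'-p_1\Lambda Q_c)+\mathcal R-\partial_y\big[a_\ve\big((R+z)^m-R^m-z^m\big)\big],\label{g}\\
\mathcal R&=-\ve\nu\ka'Q_c-\partial_y\big[\big(a(r+\ve y)-a(r)-\ve ya'(r)\big)R^m\big].\nonumber
\end{align}

\subsection{Expansion in the weighted space}

\begin{prop}[Second order error]\label{loc}
Let $Z:=\ve b\ka A_c$ and $\zeta:=z-Z$. If $\delta$ is small enough, then for all $t<T^*$,
\be\label{loc1}
\|\zeta(t)\|_{H^1_\al}+\|\zeta\|_{L^2(t-1,t;H^2_\al)}+|p_1(t)|+|p_2(t)|\lesssim\ve^2\om(t).
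\ee
In particular $\|z\|_{H^1_\al}+|\dot c|+|\nu|\lesssim\ve\om$.
\end{prop}

\begin{proof}
{\bf Step 1.} \emph{Equation for $\zeta$.} We have $\Pi_c\zeta=0$. By \eqref{eqw} and Lemma \ref{LA},
\be\label{eqz}
\zeta_t=\cA_c\zeta+\ka(p_2Q_c'-p_1\Lambda Q_c)+\mathcal F,
\ee
with
$$
\mathcal F=\nu z_y+\mathcal R-Z_t-\partial_y\big[m(a_\ve-a(r))R^{m-1}z\big]-\partial_y\Big[a_\ve\sum_{k=2}^m\binom mkR^{m-k}z^k\Big].
$$
Put $X:=\|\zeta\|_{H^1_\al}\le2\delta$ and $|p|:=|p_1|+|p_2|$. Note that $\|Z\|_{H^1_\al}+\|Z\|_{L^\infty}\lesssim\ve\om$. By \eqref{abd}, the $L^2_\al$ norms of the first four terms of $\mathcal F$ are bounded, up to constants, by
$$
\delta|p|+\ve\om(X+\ve\om),\qquad \ve\om(|p|+\ve),\qquad \ve\om(|p|+\ve),\qquad \ve\om(X+\ve\om).
$$
The last term is pointwise bounded by a constant times
$$
|z|(|z|+|z_y|)\le|z|(|\zeta|+|\zeta_y|)+|Z|(|Z|+|Z_y|)+|\zeta|(|Z|+|Z_y|).
$$
Since $\|z\|_{L^\infty}\le\delta$ and $\|Z_y\|_{L^\infty}\lesssim\ve\om$, its $L^2_\al$ norm is $O(\delta X+\ve^2\om^2)$. Hence
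$$
\|\mathcal F\|_{L^2_\al}\lesssim\delta(X+|p|)+\ve^2\om.
$$

{\bf Step 2.} \emph{Parameters.} Differentiate $\langle\zeta,Q_c\rangle=\langle\zeta,\Theta_c\rangle=0$ in time. The term $\cA_c\zeta$ does not contribute, so $|p|\lesssim\|\mathcal F\|_{L^2_\al}+|\dot c|X$. For small $\delta$ this gives
\be\label{pF}
|p|+\|\mathcal F\|_{L^2_\al}\lesssim\delta X+\ve^2\om.
\ee
In particular $|\dot c|\lesssim\delta$ and $|\dot\rho|\lesssim1$. By \eqref{abd},
\be\label{slow}
\om(t')\le e^{K\ve|t-t'|}\om(t).
\ee

{\bf Step 3.} \emph{Freezing the scaling.} Let $\tilde\cA_c:=\cA_c-\Pi_c$. The difference $\tilde\cA_c-\tilde\cA_{c'}$ has norm $O(|c-c'|)$ from $H^1_\al$ to $L^2_\al$. Fix $t$, and for $t'\le t$ write the linear term of \eqref{eqz} as
$$
\cA_{c(t')}\zeta=\tilde\cA_{c(t)}\zeta+(\tilde\cA_{c(t')}-\tilde\cA_{c(t)})\zeta.
$$
Since $X$ is bounded, Duhamel's formula can be started at $-\infty$. Lemma \ref{PW} and \eqref{pF} give
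$$
X(t)\lesssim\int_{-\infty}^t\frac{e^{-2\beta(t-t')}}{(t-t')^{1/2}}\Big[\delta(1+t-t')X(t')+\ve^2\om(t')\Big]dt'.
$$
Let $X^*(t):=\sup_{t'\le t}e^{-\beta(t-t')}X(t')<+\infty$. By \eqref{slow} we get $X\lesssim\delta X^*+\ve^2\om$, and then $X^*\lesssim\delta X^*+\ve^2\om$. We fix $\delta$ so small that $X^*\lesssim\ve^2\om$.

The bound on $p$ now follows from \eqref{pF}. Moreover $\|\zeta_t+\zeta_{yyy}\|_{L^2_\al}\lesssim\ve^2\om$, so \eqref{par} gives the bound in $L^2_tH^2_\al$.
\end{proof}

\subsection{Control of the parameters}
Define
$$
s(t):=\ve\int_{-\infty}^tb\,dt',\qquad \ell(t):=\log a(r(t)),\qquad W(t):=\ve\int_{-\infty}^tc\,h^2\,dt',\qquad d(t):=\min(1,e^{\ga\ve t}).
$$
The integrals converge by \eqref{early}.

\begin{lem}[Comparison with the reduced dynamics]\label{param}
For $t<T^*$ we have $0<s(t)<\bar s$ and
\begin{gather}
|c-\bar c(s)|+|\ell-\bar\ell(s)|\lesssim\ve s,\qquad W=D+O(\ve+|s-s_*|^2),\label{cmp}\\
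s(t)+\om(t)\lesssim d(t).\label{sd}
\end{gather}
If $\la=0$, then $\om(t)\lesssim e^{-\ga\ve|t|}$ and $|\rho(t)|\lesssim|t|+\ve^{-1}$. If $\ve T^*\to+\infty$ as $\ve\to0$, then $(c,r)(\tau/\ve)\to(C,P)(\tau)$ locally uniformly in $\tau$.
\end{lem}

\begin{proof}
By Proposition \ref{loc}, $dc/ds=f(c)+O(\ve)$ and $d\ell/ds=\dot\rho=c-\la+O(\ve)$. Gronwall's lemma gives the first estimate in \eqref{cmp} while $s\le\bar s$. Since $0<\ell<\log2$, the value $\bar s$ is never reached. As $B$ is Lipschitz, $W=\overline W(s)+O(\ve)$. The function $\overline W'$ is Lipschitz and vanishes at $s_*$, which proves \eqref{cmp}.

Let $s_0>0$ be small and fixed. While $s\le s_0$, we have $\dot\rho\gtrsim1$, $r\le K$, and $|c-1|\lesssim s\lesssim\ell\lesssim e^{\ga r}$. Hence
$$
\frac d{dt}\big(r-(1-\la)\ve t\big)=O(e^{\ga r}\dot r),
$$
and \eqref{early} gives $|r-(1-\la)\ve t|\lesssim e^{\ga r}$. So there is $\tau_0<0$, independent of $\ve$, such that (with a smaller $\ga$)
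$$
s+\om+|c-1|+|r-(1-\la)\ve t|\lesssim e^{\ga\ve t}\quad\hbox{for }\ve t\le\tau_0.
$$
This proves \eqref{sd}. If $\la=0$, then $\frac12\le\dot\rho\le K$ at all times, which gives the two stated bounds. Finally, by Ascoli's theorem and the last display, the functions $(c,r)(\cdot/\ve)$ have limit points, and each of them solves \eqref{CP}.
\end{proof}

By Proposition \ref{loc} and \eqref{cmp}, $\|z\|_{H^1_\al}\lesssim\ve$ and $c$ stays away from $\partial I$. Thus \eqref{boot} can only fail through the unweighted norm:
\be\label{crit}
T^*<+\infty\quad\Longrightarrow\quad\limsup_{t\uparrow T^*}\|w(t)\|_{H^1}\ge\delta/2.
\ee

\section{Mass and energy of the tail}\label{S4}

\subsection{Balance laws}
By Lemma \ref{LA}, the leading part of the source \eqref{g} is
$$
g_1:=\ve b\ka\big[(1-\Pi_c)S_c-(mQ_c^{m-1}A_c)'\big]=\ve b\ka(A_c'''-cA_c')=Z_{yyy}-cZ_y.
$$
Each nonlinear term in \eqref{g} contains a factor $R$ or $R_y$, which is $O(e^{-5\al|y|})$. Also $|z|\lesssim\ve\om e^{-\al y}$. Hence Proposition \ref{loc} gives
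\be\label{gb}
\|e^{2\al|y|}(g-g_1)\|\lesssim\ve^2\om,\qquad \|e^{2\al|y|}g\|\lesssim\ve\om.
\ee
Since $Z(-\infty)=\ve h$ and $Z(+\infty)=0$, we have the exact identities
\be\label{flux}
\int g_1=\ve ch,\qquad \int g_1Z=\frac12\ve^2ch^2,\qquad \int g_1Z_{yy}=0.
\ee

\begin{prop}[Balance of mass and energy]\label{bal}
For $t<T^*$ the following hold.
\begin{enumerate}
\item \emph{Mass.}
\be\label{mass}
\|w(t)\|^2=\ve W(t)-\frac2{m+1}\int_{-\infty}^t\!\int a_\ve'w^{m+1}+O(\ve^2d(t)).
\ee
\item \emph{Energy.} We have $\frac d{dt}E_a[w]=\frac\la2\ve^2ch^2+\mathcal E$, where $\int_{t-1}^t|\mathcal E|\lesssim\ve^3\om(t)^2$. In particular,
\be\label{ener}
E_a[w](t)=\frac\la2\ve W(t)+O(\ve^2d(t)).
\ee
\item \emph{Energy of the soliton.}
\be\label{sol}
e(c,\ell)=\la-\la_0-\frac{\la W(t)}{2M[Q]}\,\ve+O(\ve^2).
\ee
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{loc1}, \eqref{gb} and \eqref{flux}, $\int gw=\frac12\ve^2ch^2+O(\ve^3\om^2)$. Since $\ve\int_{-\infty}^t\om^2\lesssim s(t)\lesssim d(t)$, identity \eqref{Kato} with $\phi=1$ gives \eqref{mass}.

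Next, $\frac d{dt}E_a[w]=\int g(-w_{xx}+\la w-a_\ve w^m)$. We have $|\int ga_\ve w^m|\lesssim\int|g|z^2\lesssim\ve^3\om^3$. By the last identity in \eqref{flux},
$$
\Big|\int gw_{xx}\Big|=\Big|\int(g-g_1)Z_{yy}+\int g\zeta_{yy}\Big|\lesssim\ve^3\om^2+\ve\om\|\zeta\|_{H^2_\al}.
$$
Together with \eqref{loc1} and \eqref{slow}, this proves (2).

Finally, using $R_{yy}+a(r)R^m=cR$ and $\langle z,R\rangle=0$,
$$
E_a[u]-E_a[R]-E_a[w]=-\int(a_\ve-a(r))R^mz+O\Big(\int Rz^2\Big)=O(\ve^2\om^2).
$$
As $R$ is even in $y$, $E_a[R]=M[Q]e(c,\ell)+O(\ve^2\om)$. The conservation of $E_a[u]$ and \eqref{ener} give \eqref{sol}.
\end{proof}

\subsection{Global bounds}

\begin{lem}[Bounds in the energy space]\label{glob}~
\begin{enumerate}
\item If $\la>0$, then $T^*=+\infty$ and, for all $t$,
\be\label{gl1}
\|w(t)\|^2\lesssim\ve d(t),\qquad \big|\,\|w(t)\|^2-\ve W(t)\big|+\|w_x(t)\|^2\lesssim\ve^{5/3}.
\ee
\item If $\la=0$, then $T^*>\ve^{-3}$ and $\|w(t)\|^2\lesssim\ve d(t)$ for $t\le\ve^{-3}$. Moreover $\|w(t)\|^2=\ve W(t)+O(\ve^{7/6})$ for $t\le\ve^{-3/2}$.
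\item If $\la=0$ and $\|w(t)\|^2\lesssim\ve d(t)$ at some $t<T^*$, then $\|w(t)\|_{L^\infty}\lesssim\ve^{2/3}$ and $\|w_x(t)\|^2\lesssim\ve^{5/3}$. If in addition $m\ge3$, then
\be\label{gl2}
\|w_x(t)\|^2\lesssim\ve^2d(t),\qquad \|w(t)\|_{L^\infty}^2\lesssim\ve^{3/2}d(t).
\ee
\end{enumerate}
\end{lem}

\begin{proof}
As in \cite{Mu1}, we use the weight $\phi=a_\ve^{1/m}$, for which the nonlinear term in \eqref{Kato} vanishes. By \eqref{ahyp} and \eqref{gb},
\be\label{wm}
\frac d{dt}\int\phi w^2\le-(\la-K\ve^2)\int\phi_xw^2+K\ve^2\om^2.
\ee

Let $\la>0$. Then $\|w(t)\|^2+\int_{-\infty}^t\int a_\ve'w^2\lesssim\ve d(t)$. Put $N:=\sup_{t<T^*}\|w(t)\|_{L^\infty}\le\delta$. By \eqref{mass} and \eqref{ener},
$$
\big|\,\|w\|^2-\ve W\big|+\|w_x\|^2\lesssim\ve^2+\ve N^{m-1}.
$$
The inequality $\|w\|_{L^\infty}^2\le\|w\|\|w_x\|$ gives $N^4\lesssim\ve^3+\ve^2N$, so $N\lesssim\ve^{2/3}$. This proves \eqref{gl1}, and $T^*=+\infty$ by \eqref{crit}.

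Let $\la=0$. Under the hypothesis of (3), \eqref{ener} gives $\|w_x\|^2\lesssim(\ve^2+\ve\|w\|_{L^\infty}^{m-1})d$. The same argument yields $\|w\|_{L^\infty}\lesssim\ve^{2/3}$, and (3) follows. Next, \eqref{wm}, \eqref{early} and Lemma \ref{param} give
$$
\|w(t)\|^2\lesssim\ve^2\int_{-\infty}^te^{K\ve^3(t-t')}e^{-2\ga\ve|t'|}dt'\lesssim\ve d(t)\quad\hbox{for }t<\min(T^*,2\ve^{-3}).
$$
So $T^*>\ve^{-3}$ by (3) and \eqref{crit}. Finally $\int a_\ve'|w|^{m+1}\lesssim\ve^{8/3}d(t)$, whose integral over $t\le\ve^{-3/2}$ is $O(\ve^{7/6})$.
\end{proof}

\section{Proof of the Main Theorems}\label{S5}

\subsection{The limit $t\to+\infty$}\label{lim}
In this subsection we only assume that $T^*=+\infty$. Then $s(t)$ increases to some $s^+\in(0,\bar s]$. The derivatives $dc/ds$ and $d\ell/ds$ are bounded, so $c\to c^+$ and $\ell\to\ell^+$. If $\ell^+\in(0,\log2)$, then $b$ would have a positive limit and $s^+$ would be infinite. Hence
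$$
\ell^+\in\{0,\log2\},\qquad \om(t)\to0,\qquad \dot\rho(t)\to c^+-\la.
$$
The estimates \eqref{cmp} and \eqref{sol} remain valid at $t=+\infty$.

Suppose that $c^+\ne\la$. Then $\om(t)$ decays exponentially, and so do $c(t)-c^+$ and $\nu(t)$. Therefore $\rho(t)-(c^+-\la)t$ has a limit $x^+$. Define $w^+$ with these parameters and with the amplitude $e^{-\ell^+/(m-1)}$. Then
\be\label{ww}
\|w^+(t)-w(t)\|_{H^1}\to0,
\ee
and part (1) of Theorem \ref{T1} follows from $\|z\|_{H^1_\al}\lesssim\ve\om$.

Now let $\la\ne\tl$ be fixed. By \eqref{cmp}, $|\ell^+-\bar\ell(s^+)|\lesssim\ve s^+$. If $\la<\tl$, then $\bar\ell'$ is bounded below on $[0,\bar s]$, which forces $\ell^+=\log2$. If $\la>\tl$, then $\ell^+=0$, and $\bar\ell(s)/s$ vanishes on $[0,\bar s]$ only at $s_*$, where its derivative is negative. In both cases $e^{-\ell^+/(m-1)}=\ka^+$ and $s^+=s_*+O(\ve)$. Thus
\be\label{Winf}
c^+=c_\infty+O(\ve)\ne\la,\qquad W(+\infty)=D+O(\ve).
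\ee
Since $e(c_\infty,\ell^+)=\la-\la_0$, a Taylor expansion of \eqref{sol} at $t=+\infty$, together with \eqref{e}, gives \eqref{cplus}.

\subsection{Proof of Theorem \ref{T1} for $\la>0$}
By Lemma \ref{glob}, $T^*=+\infty$. If $\la\ne\tl$, then \eqref{size} follows from \eqref{gl1}, \eqref{ww} and \eqref{Winf}, and the other two parts were proved above. The case $\la=\tl$ is the case $\mu=0$ of Theorem \ref{T2}. \qed

\subsection{Proof of Theorem \ref{T2}}
Again $T^*=+\infty$. Let
$$
\Gamma(\la):=e(\la,\log2)-(\la-\la_0)=2^{-\frac2{m-1}}(1-\la_0)\la^{2\theta+1}-(\la-\la_0).
$$
By \eqref{tl}, $\Gamma(\tl)=0$ and $\Gamma'(\tl)=-k_0$, where $k_0:=2\theta(1-\tl)/\tl$. Note that $k_0\mu_*=\tl D/(2M[Q])$. Consider a time $t\le+\infty$ with $|s(t)-s_*|\lesssim\ve^{1/2}$. Then $W(t)=D+O(\ve)$ by \eqref{cmp}, and \eqref{sol} becomes
\be\label{thr}
e(\la,\log2)-e(c(t),\ell(t))=k_0(\mu_*-\mu)\ve+O(\ve^2).
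\ee
This applies in the following two situations.

(a) \emph{Suppose $c(t)=\la$ for some $t\le+\infty$.} Then $|s(t)-s_*|\lesssim\ve$, because $\bar c'<0$. The left side of \eqref{thr} is nonpositive, since $e(\la,\cdot)$ is decreasing. Hence $\mu\ge\mu_*-O(\ve)$.

(b) \emph{Suppose $\ell^+=\log2$.} Then $|s^+-s_*|\lesssim\ve^{1/2}$, because $\bar\ell$ has a nondegenerate maximum at $s_*$. The left side of \eqref{thr} at $t=+\infty$ is nonnegative, since $e(\cdot,\log2)$ is maximal at $\la$. Hence $\mu\le\mu_*+O(\ve)$.

Let $K$ be large. If $\mu\le\mu_*-K\ve$, then (a) is excluded. So $c^+>\la$, $\rho\to+\infty$, and (b) holds. In particular $W(+\infty)=D+O(\ve)$ and $|c^+-\la|\lesssim\ve^{1/2}$. Parts (1) and (2) of Theorem \ref{T1} follow from Subsection \ref{lim} and \eqref{gl1}. By \eqref{e} and \eqref{tl}, the left side of \eqref{thr} at $t=+\infty$ equals
$$
\frac{\theta(\tl-\la_0)}{(1-\la_0)\tl^2}(c^+-\la)^2+O(\ve^{3/2}),
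$$
which gives \eqref{speed}.

If $\mu\ge\mu_*+K\ve$, then (b) is excluded, so $\ell^+=0$. As in Subsection \ref{lim}, $s^+=s_{**}+O(\ve)$. Hence $c^+=\bar c(s_{**})+O(\ve)$, and $\bar c(s_{**})<\tl$. \qed

\subsection{Proof of Theorem \ref{T3}}
The $H^1$ bound is contained in Lemma \ref{glob}. For the profile we prove weak convergence and convergence of the norms. (A macroscopic weak limit is also used in \cite{HM}.)

Let $v(t,\xi):=\ve^{-1}w(t,\xi/\ve-\la t)$ and $t\le\ve^{-3/2}$. By Lemma \ref{glob}, $\|v(t)\|^2=W(t)+o(1)$. For $\varphi\in C_c^\infty(\R)$, equation \eqref{eqw} gives
$$
\frac d{dt}\int v\varphi\,d\xi=\int\big[\ve^3w\varphi'''+\ve a_\ve w^m\varphi'+g\varphi\big]dx,
$$
where $\varphi$ and its derivatives are evaluated at $\ve(x+\la t)$. The first two terms contribute $O(\ve^2d(t)^{1/2})$. By \eqref{gb} and \eqref{flux}, the last one is $\ve ch\,\varphi(r+\la\ve t)+O(\ve^2\om)$. Therefore
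\be\label{weak}
\int v(t)\varphi=\ve\int_{-\infty}^tch\,\varphi(r+\la\ve t')\,dt'+O(\ve^{1/2}).
\ee

Take sequences $\ve\to0$ and $t\le\ve^{-3/2}$ with $\ve t\to\tau\in[-\infty,+\infty]$. The integrands in \eqref{weak} and in $W$ are dominated by a constant times $ds/dt$. By Lemma \ref{param}, $s(\tau'/\ve)\to\int_{-\infty}^{\tau'}b(P)$ for each $\tau'\in\R$, and this integral tends to $0$ as $\tau'\to-\infty$ and to $s_*$ as $\tau'\to+\infty$. Moreover $\sup s\le s_*+o(1)$. This was shown above for $\la>0$, and it follows from \eqref{cmp} and $\ell<\log2$ for $\la=0$. So large values of $|\ve t'|$ contribute uniformly little, and we may pass to the limit in both integrals.

Let $\xi(\tau):=P(\tau)+\la\tau$, so that $d\xi=C\,d\tau$. We obtain
$$
\int v(t)\varphi\to\int_{-\infty}^{\xi(\tau)}H\varphi,\qquad \|v(t)\|^2\to\int_{-\infty}^{\xi(\tau)}H^2.
$$
Hence $v(t)\to H\mathbf 1_{\{\xi<\xi(\tau)\}}$ strongly in $L^2$. Finally $r(t)+\la\ve t\to\xi(\tau)$; for infinite $\tau$ this holds because $r+\la\ve t$ is increasing in $t$. The theorem follows. \qed

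\section{The case $\la=0$}\label{S6}

In this section $\la=0$ and $T:=\ve^{-3/2}$. Recall that $\om(t)\lesssim e^{-\ga\ve|t|}$.

\subsection{The cubic case: proof of Theorem \ref{T4}(2)}
For $m=3$ the double integral in \eqref{mass} is nonnegative, so $\|w\|^2\lesssim\ve d$. By \eqref{gl2} and \eqref{crit}, $T^*=+\infty$, and Subsection \ref{lim} applies. Set
$$
v(\tau,\xi):=\ve^{-1}w(T+\ve^{-3}\tau,\xi/\ve),\qquad\tau\ge0.
$$
Then $v_\tau+(v_{\xi\xi}+a(\xi)v^3)_\xi=\tilde g$, with $\int_0^\infty\|\tilde g\|\,d\tau=o(1)$ by \eqref{gb}. By Theorem \ref{T3}, $v(0)\to H$ in $L^2$ as $\ve\to0$.

\emph{Upper bound.} By \eqref{mass} and \eqref{Winf},
\be\label{loss}
\ve^{-1}\limsup_{t\to+\infty}\|w(t)\|^2\le D-\frac12\int_0^\infty\!\!\int a'v^4+O(\ve).
\ee
In particular the double integral is bounded. Fix $\varphi\in C_c^\infty$ with $\int H\varphi=1$. The equation for $v$ and H\"older's inequality give
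$$
\Big|\int v(\tau)\varphi-1\Big|\lesssim\tau+\tau^{1/4}+o(1).
$$
So $\int v(\tau)\varphi\ge\frac12$ on an interval $[0,\tau_1]$ independent of $\ve$. Hence the double integral in \eqref{loss} is bounded below by a positive constant. The upper bound follows from \eqref{gl2} and \eqref{ww}.

\emph{Lower bound.} Let $\tilde E[v]:=\frac12\int v_\xi^2-\frac14\int av^4$. By Proposition \ref{bal}(2), for $t\ge T$,
$$
\tfrac12\|w_x(t)\|^2\ge E_a[w](t)=\ve^3\tilde E[v(0)]+O(e^{-\ga\ve^{-1/2}}).
$$
The functional $\tilde E$ is lower semicontinuous for the convergence in $L^2$. Indeed, by the Gagliardo--Nirenberg inequality, an $L^2$-convergent sequence on which $\tilde E$ is bounded above is bounded in $H^1$, and so converges in $L^4$. It is therefore enough to show that $\tilde E[H]>0$.

Here $\int Q=\sqrt2\,\pi$ and $H=-\sqrt2\,\pi(a^{-1/2})'>0$, so $\int H=\pi(\sqrt2-1)$. From $\|H\|_{L^\infty}^{3/2}\le\frac34\int H^{1/2}|H'|$ we get
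$$
\int H^4\le\|H\|_{L^\infty}^3\int H\le\frac9{16}\pi^2(\sqrt2-1)^2\int H'^2\le0.96\int H'^2.
$$
Since $a<2$, we conclude that $\tilde E[H]\ge0.02\int H'^2>0$. \qed

\subsection{The quartic case: proof of Theorems \ref{T1} and \ref{T4}(1)}
Let $m=4$. We must show that the double integral in \eqref{mass} is negligible, and we do so by proving dispersive decay. Following \cite{HN}, we use the operator $\mathcal J:=x-3t\partial_x^2$ and its nonlinear version:
$$
F:=w_{xx}+a_\ve w^4,\qquad Y:=xw-3tF=\mathcal Jw-3ta_\ve w^4.
$$

{\bf Step 1.} \emph{Energy inequality for $F$ and $Y$.} We first check that $xw\in L^2$. For $\psi_n:=n\tanh(x/n)$, equation \eqref{eqw} gives, uniformly in $n$,
$$
\frac d{dt}\|\psi_nw\|\lesssim\|w\|_{H^2}+\|w\|_{H^2}^3\|\psi_nw\|+\|xg\|.
$$
By \eqref{early} and \eqref{gb}, the coefficients are integrable at $-\infty$. So $xw$ is locally bounded in $L^2$ and tends to $0$ as $t\to-\infty$. It is continuous in $L^2$ by Duhamel's formula. Hence $F$ and $Y$ are continuous in $L^2$ and vanish at $t=-\infty$.

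Let $\mathcal D:=\partial_t+\partial_x^3+4a_\ve w^3\partial_x$ and $G:=g_{xx}+4a_\ve w^3g$. From $w_t=-F_x+g$ we compute
$$
\mathcal DF=G,\qquad \mathcal DY=xg-3tG+(a_\ve-xa_\ve')w^4.
$$
Note that $|xa_\ve'|\lesssim1$. For $V=F$ or $V=Y$ we have
\be\label{V}
\frac d{dt}\int\phi V^2=-3\int\phi_xV_x^2+\int\big[\phi_t+\phi_{xxx}+4(\phi a_\ve w^3)_x\big]V^2+2\int\phi V\mathcal DV.
\ee
The mollification is justified by Friedrichs' commutator lemma, since $a_\ve w^3$ is Lipschitz in $x$.

To estimate the terms containing $g$, write $z_t+z_{yyy}=\dot\rho z_y-(a_\ve z^4)_y+g$. By \eqref{g} and \eqref{boot},
$$
\|(a_\ve z^4)_y\|_{H^1_\al}+\|e^{2\al|y|}g\|_{H^1}\lesssim\ve\om+\|z\|_{H^2_\al}.
$$
So \eqref{loc1} and \eqref{par} with $k=1$ give
$$
\|z\|_{L^2(t-1,t;H^3_\al)}+\|e^{2\al|y|}g\|_{L^2(t-1,t;H^1)}\lesssim\ve\om(t).
$$
We integrate by parts once in the terms with $g_{xx}$, and use $|\rho|\lesssim|t|+\ve^{-1}$. If $|\phi|+|\phi_x|\lesssim1$, we obtain
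\be\label{src}
\int_{-\infty}^{T^*}\Big(\Big|\int\phi FG\Big|+\ve^2\Big|\int\phi Y(xg-3tG)\Big|\Big)dt\lesssim\int_\R(1+\ve|t|)^2\ve^2e^{-2\ga\ve|t|}dt\lesssim\ve.
\ee
We put $\mathcal N(t):=\int\phi(F^2+\ve^2Y^2)$.

{\bf Step 2.} \emph{Times $t\le T$.} Take $\phi=1$. As long as $\|w\|_{H^2}\le1$, \eqref{gl2} gives
$$
\|(a_\ve w^3)_x\|_{L^\infty}\lesssim\ve^{3/2}d(t),\qquad \|w^4\|\lesssim\ve^{11/4}d(t).
$$
The integral of the first quantity over $(-\infty,T]$ is $O(1)$. So \eqref{V}, \eqref{src} and Gronwall's lemma give $\mathcal N\lesssim\ve$. In particular $\|w\|_{H^2}\lesssim\ve^{1/2}$, and the estimate holds up to $T$. It follows that
\be\label{atT}
\mathcal N(T)\lesssim\ve,\qquad \|w(T)\|+\ve\|\mathcal Jw(T)\|\lesssim\ve^{1/2},\qquad \int_{-\infty}^T\!\int a_\ve'|w|^5\lesssim\ve^{11/4}.
\ee

{\bf Step 3.} \emph{Times $t\ge T$.} Let $K_1$ be large, and work on the maximal interval $[T,T_1)\subset[T,T^*)$ on which
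\be\label{b2}
\|w(t)\|+\ve\|\mathcal Jw(t)\|\le K_1\ve^{1/2}.
\ee
We denote by $K'$ constants depending on $K_1$. Let $\tilde w:=e^{t\partial_x^3}w$ and $\langle x\rangle:=(1+x^2)^{1/2}$. Since $\|x\tilde w\|=\|\mathcal Jw\|$, the Cauchy--Schwarz inequality gives $\|\langle\ve x\rangle^{1/4}\tilde w\|_{L^1}\le K'$.

Now $w$ is the convolution of $\tilde w$ with $(3t)^{-1/3}\mathrm{Ai}((3t)^{-1/3}\,\cdot)$. The classical bounds $|\mathrm{Ai}(\xi)|\lesssim\langle\xi\rangle^{-1/4}$ and $|\mathrm{Ai}'(\xi)|\lesssim\langle\xi\rangle^{1/4}$ show that $\mathrm{Ai}\in L^8\cap L^\infty$ and $|\mathrm{Ai}(\xi_1)\mathrm{Ai}'(\xi_2)|\lesssim\langle\xi_1-\xi_2\rangle^{1/4}$. Therefore
\be\label{disp}
\|w\|_{L^\infty}\le K't^{-1/3},\qquad \|w^4\|\le K't^{-7/6},\qquad \|ww_x\|_{L^\infty}\le K'\ve^{-1/4}t^{-1}.
\ee
Using $a_\ve'\lesssim\ve$ and $\int a_\ve'=1$, we get
\be\label{nl}
\int_T^{T_1}\!\!\int a_\ve'|w|^5\le K'\int_T^\infty\min(\ve^2t^{-1},t^{-5/3})\,dt\le K'\ve^2|\log\ve|.
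\ee
By \eqref{mass}, $\|w\|^2\lesssim\ve$ with a constant independent of $K_1$, for small $\ve$.

In \eqref{V}, the term $a_\ve'w^3$ decays only like $t^{-1}$. We absorb it by local smoothing, with the weight
$$
\phi:=2+t^{-1/3}\tanh(xt^{-1/3}).
$$
Then $|\phi_t|+|\phi_{xxx}|\lesssim t^{-4/3}$, $0<\phi_x\le t^{-2/3}$, and $\phi_x\gtrsim t^{-2/3}$ for $|x|\le t^{1/3}$. We use $a_\ve'\lesssim|x|^{-1}$ outside this interval, and $\int a_\ve'=1$ with the Sobolev inequality inside it. This gives
$$
K't^{-1}\int a_\ve'V^2\le K't^{-4/3}\|V\|^2+K't^{-1}\|V\|\,\|V_x\|_{L^2(|x|\le t^{1/3})}\le\int\phi_xV_x^2+K't^{-4/3}\|V\|^2.
$$
By \eqref{disp}, we conclude that, up to terms controlled by \eqref{src},
$$
\mathcal N'\le K'\ve^{-1/4}t^{-4/3}\mathcal N+K'\ve t^{-7/6}\mathcal N^{1/2}.
$$
The integrals of the two coefficients over $[T,+\infty)$ are at most $K'\ve^{1/4}$ and $K'\ve^{5/4}$. So, for small $\ve$, \eqref{atT} gives $\mathcal N\lesssim\ve$ with a constant independent of $K_1$. Then $\|\mathcal Jw\|\le\|Y\|+K't^{-1/6}\lesssim\ve^{-1/2}$. This improves \eqref{b2} if $K_1$ is large. By \eqref{gl2} and \eqref{crit}, $T_1=T^*=+\infty$.

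{\bf Step 4.} \emph{Conclusion.} Subsection \ref{lim} gives parts (1) and (3) of Theorem \ref{T1}. Estimate \eqref{size} follows from \eqref{mass}, \eqref{atT}, \eqref{nl}, \eqref{gl2}, \eqref{ww} and \eqref{Winf}.

By \eqref{disp} and \eqref{gb}, $\|(a_\ve w^4)_x\|+\|g\|$ is integrable on $[T,+\infty)$. So $e^{t\partial_x^3}w(t)$ converges in $L^2$. It is bounded in $H^2$ because $\mathcal N$ is bounded, hence it converges in $H^1$. By \eqref{ww}, the same is true for $w^+$. \qed

\appendix
\section{Proof of Lemma \ref{PW}}\label{App}

We use three known results, valid for $m=2,3,4$ and $c>0$.
\begin{enumerate}
\item[(i)] \cite[Sections 2 and 4, Theorem 4.2]{PW}. Let $0<\al<\sqrt{c/3}$. Then $0$ is an eigenvalue of $\cA_c$ in $L^2_\al$ of algebraic multiplicity two, with spectral projection $\Pi_c$. If it is the only eigenvalue with nonnegative real part, then for some $K,\beta>0$,
$$
\|e^{t\cA_c}(1-\Pi_c)v\|_{H^1_\al}\le Kt^{-1/2}e^{-\beta t}\|v\|_{L^2_\al},\qquad t>0.
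$$
\item[(ii)] \cite{Ma}, \cite[Proposition 1]{MM}. If $v\in C(\R,H^1)$ solves $v_t=\cA_cv$ and $|v(t,y)|\le Ke^{-\ga|y|}$ on $\R^2$, then $v$ is a constant multiple of $Q_c'$.
\item[(iii)] \cite{We}. If $v\in H^1$ and $\langle v,Q_c\rangle=0$, then $\langle\cL_cv,v\rangle\ge0$, with equality only for multiples of $Q_c'$.
\end{enumerate}

The spectral condition in (i) is verified in \cite{PW} for $m=2,3$. For completeness we derive it from (ii) and (iii) for the three powers. Let $\cA_c\psi=\varsigma\psi$, with $0\ne\psi\in H^3_\al$, $\varsigma\ne0$ and $\operatorname{Re}\varsigma\ge0$.

At $\pm\infty$, the solutions of this differential equation behave like those with constant coefficients, whose exponents $k$ solve $ck-k^3=\varsigma$. If $k=-k_1+i\xi$ with $0<k_1<\sqrt c$, the left side has real part $-k_1(c-k_1^2+3\xi^2)<0$. So no exponent has real part in $(-\sqrt c,0)$. An exponent $k=i\xi$ occurs only if $\varsigma=i\xi(c+\xi^2)$, and it is then simple and unique. Hence $\psi$ decays exponentially at $+\infty$, and $\psi=\psi_0e^{i\xi y}$ plus exponentially decaying terms at $-\infty$, with $\psi_0=0$ if $\operatorname{Re}\varsigma>0$.

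Multiply the equation by $\overline{\cL_c\psi}$, integrate over $(y,+\infty)$, take real parts and let $y\to-\infty$. If $\operatorname{Re}\varsigma>0$, we get $\int\bar\psi\cL_c\psi=0$. Since also $\varsigma\langle\psi,Q_c\rangle=0$, (iii) shows that $\psi$ is a multiple of $Q_c'$, which is impossible. If $\operatorname{Re}\varsigma=0$, we get
$$
\xi^2(c+\xi^2)|\psi_0|^2=-\tfrac12(c+\xi^2)^2|\psi_0|^2,
$$
so $\psi_0=0$. Then $\operatorname{Re}(e^{\varsigma t}\psi)$ contradicts (ii). Thus (i) applies.

Since $e^{t(\cA_c-\Pi_c)}=e^{t\cA_c}(1-\Pi_c)+e^{-t}(1+t\cA_c)\Pi_c$, the lemma holds for each fixed $c\in I$. The difference of the generators at $c$ and $c'$ has norm $O(|c-c'|)$ from $H^1_\al$ to $L^2_\al$. By Duhamel's formula, the estimate at $c$ therefore extends to a neighborhood of $c$, with $K$ doubled and $\beta$ halved. The compactness of $I$ completes the proof. \qed

\end{document}
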